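\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Invariants of universal tensor spaces]{The fundamental theorems for universal tensor spaces over perfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the automorphism group of a universal homogeneous tensor space $V$. Over an algebraically closed field of characteristic zero, Danelon and Snowden proved that the $G$-invariants of several vectors are freely generated by the polarizations of the tensor. This statement is false in positive characteristic.

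We determine the invariants over an arbitrary perfect field and for tensors of an arbitrary type. They always form a polynomial ring, and its generators are $p$-power roots of polarizations. Over an infinite field the number of generators is the same as in characteristic zero, but their degrees can drop. Over a finite field the arguments must also be twisted by Frobenius maps. The generators are listed explicitly for multilinear, alternating and symmetric forms and for homogeneous polynomials.

We also construct $V$ over every perfect field and describe all $G$-linear maps between its tensor powers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Throughout, $\FF$ is a perfect field of characteristic $p\geq0$, and vector spaces are over $\FF$. If $\FF$ is finite, then $q=p^{\kappa}$ is its order. If $p=0$, then every power $p^j$ is to be read as $1$, and every condition ``less than $p$'' is void.

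\subsection{Tensor spaces}

Fix a strict polynomial functor $P$ in the sense of~\cite{FS} which is a finite direct sum of homogeneous functors of positive degrees. Thus a finite-dimensional space $W$ is sent to a finite-dimensional space $P(W)$, and the map $P(\varphi)$ is given by polynomials in the entries of a linear map $\varphi$. In particular, $P(\varphi)$ is defined when these entries lie in a commutative $\FF$-algebra. We extend $P$ to all vector spaces by direct limits, and we write
$$X(W)=P(W)^{\ast},\qquad \varphi^{\ast}\eta=\eta\circ P(\varphi).$$

A {\it $P$-space} is a pair $(W,\eta)$ with $\eta\in X(W)$. It is {\it finite} if $\dim W<\infty$. An {\it embedding} $(W',\eta')\to(W,\eta)$ is an injective linear map $\varphi$ with $\varphi^{\ast}\eta=\eta'$. If $P$ is the $d$-th tensor, exterior, symmetric or divided power, then $\eta$ is, respectively, an arbitrary $d$-linear form, an alternating one, a symmetric one, or a homogeneous polynomial of degree $d$. A $P$-space $(V,\omega)$ is called
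\begin{enumerate}
\item[$\bullet$] {\it universal}, if every finite $P$-space embeds into it;
\item[$\bullet$] {\it homogeneous}, if its automorphism group is transitive on the embeddings of any given finite $P$-space.
\end{enumerate}

In characteristic zero, Harman and Snowden~\cite{HS} constructed universal homogeneous spaces of countable dimension. They showed that the automorphism groups are {\it linearly oligomorphic}: for every $n$ there is a finite-dimensional subspace into which every $n$-dimensional subspace can be moved. These groups are analogues of the infinite orthogonal and symplectic groups for tensors of higher degree. In Section~\ref{sec_aux} we check that they exist in the generality we need.

\begin{theo}\label{theo_exist}
Up to isomorphism there is exactly one universal homogeneous $P$-space $(V,\omega)$ of countable dimension. Its automorphism group $G$ is linearly oligomorphic.
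\end{theo}

The symbols $V$, $\omega$ and $G$ keep this meaning for the rest of the paper.

\subsection{Vector invariants}

Fix $m\geq1$. For a space $W$ with a finite basis $\{b_l\}$, let
$$R(W)=\Sym\bigl((W^m)^{\ast}\bigr)=\FF[x_{il}\,|\,1\leq i\leq m,\ 1\leq l\leq\dim W],$$
and let $R_D(W)$ be its component of degree $D$. Define $R_D(V)$ as the inverse limit of $R_D(W)$ over the finite-dimensional subspaces $W\subset V$, and set $R(V)=\bigoplus_D R_D(V)$. Elements of these rings are called {\it forms}. They are formal polynomials, also when $\FF$ is finite. The first and the second fundamental problems of invariant theory ask for generators of $R(V)^G$ and for the relations between them.

The obvious invariants are constructed as follows.
\begin{enumerate}
\item[$\bullet$] Let $M$ be the space with basis $e_{ir}$, where $1\leq i\leq m$. The index $r$ takes only the value $0$ if $\FF$ is infinite, and all values $r\geq0$ if $\FF$ is finite. In the first case $q^r$ means $1$.

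\item[$\bullet$] Let $x_i^{(r)}=\sum_l x_{il}^{q^r}b_l\in W\otimes R(W)$. This vector does not depend on the choice of basis. We abbreviate $x_i^{(0)}$ to $x_i$.

\item[$\bullet$] Let $x$ be the $R(W)$-linear map with $e_{ir}\mapsto x_i^{(r)}$. For $u\in P(M)$ and $\eta\in X(W)$, set $[u]_{\eta}=\eta(P(x)u)\in R(W)$.
\end{enumerate}
Taking for $\eta$ the restrictions of $\omega$, we obtain an invariant $[u]\in R(V)^G$, which we call a {\it polarization} of $\omega$. The space $P(M)$ is the direct sum of its weight spaces for the diagonal torus. If $u$ has weight $\al=(\al_{ir})$, then $[u]$ is homogeneous of degree $\sum\al_{ir}q^r$. We call the weight $\al$ {\it reduced} if $\al_{i0}\neq0$ for some $i$. Over an infinite field every weight of $P(M)$ is reduced.

Danelon and Snowden~\cite{DS} solved both fundamental problems for an algebraically closed field of characteristic zero. In that case the polarizations of the elements of a basis of $P(\FF^m)$ freely generate $R(V)^G$. Their proof uses Schur--Weyl duality, the representation theory of $G$ from~\cite{HS}, and results on forms of infinite strength. It leaves open the case of positive characteristic, where the answer has to be different. For example, if $p=2$ and $\omega$ is a symmetric bilinear form, then $\omega(x_1,x_1)$ is the square of a linear invariant. Over a finite field there are further invariants such as $\omega(x_1,x_1^{(r)})$, which are familiar from the finite classical groups (see~\cite[Chapter~8]{Benson}).

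Our main result says that these two phenomena account for all new invariants, and that no relations appear among suitably chosen generators. For $j\geq0$, let $P^{[j]}$ be the subspace of those $u\in P(M)$ for which $[u]$ is the $p^j$-th power of a form. Equivalently, for every $W$ the element $P(x)u$ is a polynomial in the $p^j$-th powers of the variables $x_{il}$. The {\it height} $h(u)$ of a non-zero $u$ is the largest $j$ with $u\in P^{[j]}$. We put $h(u)=0$ if $p=0$.

\begin{theo}\label{theo_main}
\begin{enumerate}
\item[a)] The algebra $R(V)^G$ is a polynomial ring. It is freely generated by homogeneous forms $f$, each of which satisfies $f^{p^j}=[u]$ for some $j\geq0$ and $u\in P(M)$.

\item[b)] Let $\FF$ be infinite. Choose a basis $u_1,\ldots,u_n$ of $P(\FF^m)$ such that each $u_a$ lies in one homogeneous component of $P$ and each $P^{[j]}$ is spanned by a part of the basis. Then $R(V)^G$ is freely generated by the $n$ forms
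$$[u_a]^{1/p^{h(u_a)}},\qquad 1\leq a\leq n.$$
\end{enumerate}
\end{theo}

A basis as in part~b) exists, because the subspaces $P^{[j]}$ form a chain and respect the decomposition of $P$ into homogeneous components. Theorem~\ref{theo_main} is proved at the end of Section~\ref{sec_polar}. For the classical types of tensors we obtain closed formulas over all perfect fields.

\begin{theo}\label{theo_explicit}
\begin{enumerate}
\item[a)] Let $P$ be a subfunctor of a direct sum of tensor powers, for example a tensor, exterior or divided power. Then $R(V)^G$ is freely generated by the polarizations $[u]$, where $u$ ranges over bases of the weight spaces of $P(M)$ with reduced weights.

\item[b)] Let $\omega$ be a symmetric $d$-linear form, i.e., $P=\Sym^d$. For a monomial $e^{\al}=\prod e_{ir}^{\al_{ir}}$ of degree $d$, let $\pi(\al)$ be the largest power of $p$ that divides all the numbers $\al_{ir}q^r$. Then $R(V)^G$ is freely generated by the forms $[e^{\al}]^{1/\pi(\al)}$ with $\al$ reduced.
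\end{enumerate}
\end{theo}

\subsection{Tensor invariants}

The next theorem reduces equivariant maps between tensor powers to multilinear invariants, which are known from Theorem~\ref{theo_main}. In characteristic zero these maps were described in~\cite{HS}.

\begin{theo}\label{theo_tensor}
Every $G$-linear map $V^{\otimes a}\to V^{\otimes b}$ has a unique expression
$$v_1\otimes\cdots\otimes v_a\ \mapsto\ \sum_{\si}f_{\si}\bigl(v_i\,|\,i\notin\operatorname{im}\si\bigr)\;v_{\si(1)}\otimes\cdots\otimes v_{\si(b)},$$
where $\si$ ranges over the injections $\{1,\ldots,b\}\to\{1,\ldots,a\}$ and $f_{\si}$ is a multilinear $G$-invariant of $a-b$ vectors.
\end{theo}

Theorems~\ref{theo_explicit} and~\ref{theo_tensor} are proved in Sections~\ref{sec_explicit} and~\ref{sec_tensor}. We do not treat imperfect fields or spaces that are not universal.

The proofs use neither the representation theory of $G$ nor strength. We regard an invariant as a function of the tensor, polarize it in the tensor, and reduce to invariants that are additive in the tensor. Several steps have known models. Polarization combined with the removal of $p$-th powers was used by Lopatin~\cite{Lopatin} to prove the algebraic independence of stable matrix invariants, and Lemma~\ref{lemma_sym} uses the same device. Lemma~\ref{lemma_basis} follows the structure theory of primitively generated Hopf algebras~\cite{MM}. The vanishing of a $p$-fold difference in its proof is the criterion that Tao and Ziegler~\cite{TZ} use for classical polynomials. Over finite fields, the natural invariants defined below belong to the setting of Henn, Lannes and Schwartz~\cite{HLS} and Kuhn~\cite{Kuhn}, and Lemmas~\ref{lemma_finite} and~\ref{lemma_basis} are close to their results on unstable algebras and iterated Frobenius maps. We give direct proofs of everything that is needed.

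\section{Auxiliaries}\label{sec_aux}

Since $P$ has no component of degree zero, the pull-back of any tensor along a zero map is zero. For $\eta_i\in X(W_i)$ we write $\eta_1\oplus\cdots\oplus\eta_s$ for $\sum_i\pr_i^{\ast}\eta_i\in X(W_1\oplus\cdots\oplus W_s)$.

\begin{lemma}\label{lemma_powers}
Let $\FF$ be infinite, and write $d=p^ad'>0$ with $d'\neq0$ in $\FF$. Then the $d$-th powers generate $\FF$ as an additive group, and there are $c_j,\la_j\in\FF$ such that
\begin{equation}\label{eq_powers}
\sum_j c_j(t+\la_j)^d=t^{p^a}\quad\text{for all }t\in\FF.
\end{equation}
\end{lemma}
\begin{proof}
The additive group $\FF_0$ generated by the $d$-th powers is an infinite subring. It is a field, because $c^{-1}=c^{d-1}(c^{-1})^d$. Since $\FF$ is perfect, $\FF_0$ contains all $d'$-th powers.

Take distinct $\la_0,\ldots,\la_{d'}\in\FF_0$. By the Vandermonde formula there are $c'_j\in\FF_0$ such that, for $0\leq i\leq d'$, the sum $\sum_jc'_j\la_j^i$ is $1/d'$ if $i=d'-1$ and is zero otherwise. Then $\sum_jc'_j(t+\la_j)^{d'}=t$. Hence $\FF_0=\FF$, and~\eqref{eq_powers} is the $p^a$-th power of this identity.
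\end{proof}

\begin{lemma}\label{lemma_extension}
For a finite $P$-space $(W,\eta)$ and $n>0$ there is a finite $P$-space $\widetilde W\supset W$ with the following property. Every $P$-space $W'\supset W$ with $\dim W'/W\leq n$ has an embedding into $\widetilde W$ that is the identity on $W$.
\end{lemma}
\begin{proof}
After adding to $W'$ a summand with the zero tensor, we may assume that $W'=W\oplus Z$ with $Z=\FF^n$. Its tensor is $\pr_W^{\ast}\eta+\zeta$, where $\zeta$ lies in the kernel of the restriction $X(W\oplus Z)\to X(W)$. Scaling of $Z$ gives a grading of $X(W\oplus Z)$, and this kernel is the part of positive degree. Choose a basis $\{\zeta_a\}$ of the kernel with $\zeta_a$ homogeneous of degree $d_a>0$.

For each $a$ there are finitely many $c_{aj}\in\FF$ such that $\sum_jc_{aj}t_{aj}^{d_a}$ takes all values in $\FF$. For infinite $\FF$ this follows from~\eqref{eq_powers}. For finite $\FF$, let the $c_{aj}$ run through $\FF$. Take copies $Z_{aj}$ of $Z$ and set
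$$\widetilde W=W\oplus Z\oplus\bigoplus_{a,j}Z_{aj},\qquad
\widetilde\eta=\pr_W^{\ast}\eta+\sum_{a,j}c_{aj}\pr_{W\oplus Z_{aj}}^{\ast}\zeta_a.$$
The injective map $(w,z)\mapsto(w,z,(t_{aj}z)_{a,j})$ pulls $\widetilde\eta$ back to
$$\pr_W^{\ast}\eta+\sum_a\Bigl(\sum_jc_{aj}t_{aj}^{d_a}\Bigr)\zeta_a.$$
For suitable $t_{aj}$ this is the tensor of $W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_exist}]
Two extensions $(W\oplus Z_1,\eta_1)$ and $(W\oplus Z_2,\eta_2)$ of $(W,\eta)$ are both contained in their {\it amalgam} $W\oplus Z_1\oplus Z_2$, whose tensor is
$$\pr_{W\oplus Z_1}^{\ast}\eta_1+\pr_{W\oplus Z_2}^{\ast}\eta_2-\pr_W^{\ast}\eta.$$
Let $V_0=0$, let $V_n$ be obtained by applying Lemma~\ref{lemma_extension} to $V_{n-1}$ and $n$, and let $V=\bigcup_nV_n$.

Consider a finite subspace $W\subset V$ and a finite $P$-space $W'\supset W$. For large $n$, the amalgam of $V_{n-1}$ and $W'$ over $W$ embeds into $V_n$ identically on $V_{n-1}$. So the inclusion of $W$ extends to an embedding of $W'$ into $V$, and the image of this embedding meets $V_{n-1}$ exactly in $W$.

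In countable dimension, the usual back-and-forth argument shows that this extension property implies universality and homogeneity and determines the space up to isomorphism. Conversely, every universal homogeneous space has the extension property. Finally, taking $W=0$, we see that every $n$-dimensional $P$-space embeds into $V_n$. By homogeneity, $G$ can move every $n$-dimensional subspace of $V$ into $V_n$.
\end{proof}

\begin{defin}
A {\it natural invariant} of degree $D$ is a family $f$ of forms $f_{\eta}\in R_D(W)$, one for every finite $P$-space $(W,\eta)$, such that
\begin{equation}\label{eq_natural}
f_{\varphi^{\ast}\eta}=\varphi^{\ast}f_{\eta}
\end{equation}
for all linear maps $\varphi:W'\to W$.
\end{defin}

\begin{lemma}\label{lemma_natural}
Evaluation at the restrictions of $\omega$ identifies the natural invariants of degree $D$ with $R_D(V)^G$.
\end{lemma}
\begin{proof}
A natural invariant gives a $G$-invariant form, and by universality it is determined by this form. Conversely, given a $G$-invariant form, let $f_{\eta}$ be its pull-back along an embedding of $(W,\eta)$ into $V$. By homogeneity $f_{\eta}$ is well defined, and~\eqref{eq_natural} holds for injective $\varphi$. Every linear map is the injection onto its graph followed by a projection. So it remains to prove~\eqref{eq_natural} for a projection $\pr:W\oplus Z\to W$.

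Let $N=D+1$, and let $F\in R_D(W\oplus Z^N)$ be the form attached to $\eta\oplus0$. For $I\subset\{1,\ldots,N\}$ with indicator vector $(\varepsilon_1,\ldots,\varepsilon_N)$, set
$$\de_I(w,z)=(w,\varepsilon_1z,\ldots,\varepsilon_Nz).$$
The form $\de_I^{\ast}F$ is a polynomial of degree less than $N$ in the $\varepsilon_i$. Therefore $\sum_I(-1)^{|I|}\de_I^{\ast}F=0$. If $I\neq\emptyset$, then $\de_I$ is an embedding and $\de_I^{\ast}F=f_{\pr^{\ast}\eta}$. If $I=\emptyset$, then $\de_I^{\ast}F=\pr^{\ast}f_{\eta}$. Thus the vanishing sum equals $\pr^{\ast}f_{\eta}-f_{\pr^{\ast}\eta}$.
\end{proof}

From now on we do not distinguish between $G$-invariants and natural invariants. A form has at most one $p$-th root. Hence, if a $p$-th root of an invariant exists, it is again an invariant.

\begin{lemma}\label{lemma_injective}
Given a finite set of pairs $(i,r)$, the vectors $x_i^{(r)}$ together with $b_1$ are linearly independent over the field of fractions of $R(W)$, provided that $\dim W$ is large. The map $u\mapsto[u]$ is injective.
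\end{lemma}
\begin{proof}
Specialize some variables to zero so that the vectors $x_i$ have large, pairwise disjoint supports that avoid $b_1$. The first statement then follows from the non-vanishing of the Moore determinant $\det(x_{il}^{q^r})_{l,r}$.

Now let $u\in P(M_0)$, where $M_0$ is spanned by finitely many $e_{ir}$. For large $W$, the restriction of $x$ to $M_0$ has a left inverse over the field of fractions. So $u\neq0$ implies $P(x)u\neq0$, and then $[u]_{\eta}\neq0$ for some $\eta$.
\end{proof}

\section{Additive invariants}\label{sec_additive}

An invariant $f$ is {\it additive} if $f_{\eta+\eta'}=f_{\eta}+f_{\eta'}$ for all $W$ and all $\eta,\eta'\in X(W)$. Additive invariants form a graded space $L=\bigoplus_{D>0}L_D$. It contains the polarizations. If $p>0$, it is closed under taking $p$-th powers and under taking $p$-th roots when they exist.

The space $L$ is the direct sum of the corresponding spaces for the homogeneous components of $P$. So in this section we assume that $P$ is homogeneous of degree $d$.

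\begin{lemma}\label{lemma_infinite}
Let $\FF$ be infinite and $0\neq f\in L_D$. Then $f=[u]^{p^j}$ for some $u\in P(\FF^m)$ and $j\in\ZZ$ with $D=dp^j$. In particular, $\dim L_D<\infty$.
\end{lemma}
\begin{proof}
Applying~\eqref{eq_natural} to a scalar map gives $f_{t^d\eta}=t^Df_{\eta}$. By additivity and Lemma~\ref{lemma_powers}, for every $c\in\FF$ there is a scalar $\si(c)$ with $f_{c\eta}=\si(c)f_{\eta}$ for all $\eta$. It is unique because $f\neq0$. Hence $\si$ is a ring endomorphism of $\FF$ with $\si(t^d)=t^D$.

Applying $\si$ to~\eqref{eq_powers}, we see that $\si(t)^{p^a}$ is a polynomial function of $t$. A non-zero multiplicative polynomial function on an infinite field is a monomial $t^n$, and this monomial is additive only if $n$ is a power of $p$. Thus $\si(t)=t^{p^j}$ for some $j\in\ZZ$.

Let $e$ be the standard basis of $\FF^m$, regarded as a point of $(\FF^m)^m$. The function $\theta\mapsto\si^{-1}(f_{\theta}(e))$ is linear on $X(\FF^m)$, so it is given by an element $u\in P(\FF^m)$. Regard $w\in W^m$ as a linear map $\FF^m\to W$. Then
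$$f_{\eta}(w)=f_{w^{\ast}\eta}(e)=\si\bigl([u]_{\eta}(w)\bigr).$$
Over an infinite field forms are determined by their values, so $f=[u]^{p^j}$. The exponent $p^j$ is determined by $D$, and the map $f\mapsto u$ is injective and semilinear. Hence $\dim L_D\leq\dim P(\FF^m)$.
\end{proof}

\begin{lemma}\label{lemma_finite}
Let $\FF$ be finite. Then $L_D$ is finite-dimensional, and it is spanned by invariants $f$ such that $f^{p^j}$ is a polarization for some $j\geq0$.
\end{lemma}
\begin{proof}
Scaling of the tensor and scaling of the value make $L_D$ a module over $\FF\otimes_{\FF_p}\FF\simeq\FF^{\kappa}$. So $L_D$ is the direct sum, over $0\leq a<\kappa$, of the subspaces on which $f_{c\eta}=c^{p^a}f_{\eta}$. For such $f$, the invariant $f^{p^{\kappa-a}}$ is linear in $\eta$. In each degree the polarizations form a finite-dimensional space. Therefore it is enough to prove the following claim.

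\smallskip
\noindent{\it If $f\in L_D$ is linear in $\eta$, then $f^{q^d}$ is a polarization.}
\smallskip

Let $c=\lfloor\log_qD\rfloor$ and choose $N$ with $q^N>dq^{c+d+1}$. Let $K$ be the extension of $\FF$ of degree $N$, and let $\Fr$ be its automorphism $t\mapsto t^q$. Put $Y=\Hom_{\FF}(K,\FF)^m$. A tuple $w\in(W\otimes K)^m$ is the same as a linear map $\widehat w:Y\to W$. If $y\in(Y\otimes K)^m$ corresponds to the identity map, then $w=\widehat w(y)$.

In $Y\otimes K=\Hom_{\FF}(K,K)^m$, the vector $(1\otimes\Fr^r)y_i$ is the map $\Fr^r$ placed in the $i$-th summand. By the independence of field automorphisms, these vectors with $1\leq i\leq m$ and $0\leq r<N$ form a $K$-basis. We identify them with the $e_{ir}$. The $\FF$-linear function $\theta\mapsto f_{\theta}(y)$ from $X(Y)$ to $K$ is given by some $u\in P(Y)\otimes K\subset P(M)\otimes K$. Since $\widehat w$ sends $e_{ir}$ to $(1\otimes\Fr^r)w_i$, we obtain
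\begin{equation}\label{eq_points}
f_{\eta}(w)=f_{\widehat w^{\ast}\eta}(y)=[u]_{\eta}(w)\quad\text{for all }w\in(W\otimes K)^m.
\end{equation}
Replace $w$ by $tw$ with $t\in K^{\times}$ and compare characters of $K^{\times}$. This shows that~\eqref{eq_points} remains true if we keep only those weight components of $u$ whose weights $\al$ satisfy
$$\sum_{i,r}\al_{ir}q^r\equiv D\pmod{q^N-1}.$$

Fix such a weight and regard $r$ as a residue modulo $N$. The left hand side is a sum of $d$ powers of $q$. Whenever $q$ of the terms are equal to $q^r$, replace them by one term $q^{r+1}$. This preserves the congruence and can be done fewer than $d$ times. The result is an expansion in base $q$ with $N$ digits whose sum is at most $d<N$. Its value is less than $q^N-1$, so it is the expansion of $D$. Consequently, every $r$ with $\al_{ir}\neq0$ is congruent modulo $N$ to an integer between $-d$ and $c$.

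Now apply $\Fr^d$ to~\eqref{eq_points}. We obtain $f_{\eta}(w)^{q^d}=[u']_{\eta}(w)$, where $u'\in P(M)\otimes K$ involves only the $e_{ir}$ with $0\leq r\leq c+d$. Both sides are polynomials of degree less than $q^N=|K|$, so they coincide as polynomials. Applying an $\FF$-linear retraction $K\to\FF$ to their coefficients proves the claim.
\end{proof}

\section{Polarization in the tensor}\label{sec_polar}

Let $f$ be an invariant of degree $D>0$, and let $(W_1,\eta_1),\ldots,(W_s,\eta_s)$ be finite $P$-spaces. Denote by
$$\partial^sf(\eta_1,\ldots,\eta_s)\in R(W_1)\otimes\cdots\otimes R(W_s)$$
the part of $f_{\eta_1\oplus\cdots\oplus\eta_s}$ that has positive degree in every factor. By~\eqref{eq_natural}, this family is natural in each $W_i$ and is compatible with permutations of the factors. Clearly $\partial^1f=f$, and $\partial^sf=0$ for $s>D$. The {\it order} of a non-zero $f$ is the largest $s$ with $\partial^sf\neq0$.

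A tensor $\ell_1\otimes\cdots\otimes\ell_s\in L^{\otimes s}$ defines the family $(\ell_1)_{\eta_1}\otimes\cdots\otimes(\ell_s)_{\eta_s}$. The functionals $\ell\mapsto\xi(\ell_{\eta})$, where $\xi\in R_D(W)^{\ast}$, separate the points of $L_D$. Since $L_D$ is finite-dimensional by Section~\ref{sec_additive}, they span $L_D^{\ast}$. In particular, an element of $L^{\otimes s}$ is determined by its family, and we identify the two.

\begin{lemma}\label{lemma_top}
If $f$ has order $s$, then $\partial^sf$ is a symmetric element of $L^{\otimes s}$.
\end{lemma}
\begin{proof}
The diagonal map $W_1\to W_1\oplus W_1$ pulls $\eta\oplus\eta'$ back to $\eta+\eta'$. Hence
$$\partial^sf(\eta+\eta',\eta_2,\ldots)-\partial^sf(\eta,\eta_2,\ldots)-\partial^sf(\eta',\eta_2,\ldots)$$
is obtained from $\partial^{s+1}f(\eta,\eta',\eta_2,\ldots)=0$ by multiplying the first two factors. Thus $\partial^sf$ is additive in each argument.

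Consider the component $F$ of $\partial^sf$ of some multidegree $(D_1,\ldots,D_s)$, and let $\{\ell_a\}$ be a basis of $L_{D_1}$. If we fix $\eta_2,\ldots,\eta_s$ and apply a linear functional to the last $s-1$ factors, we get an element of $L_{D_1}$. Therefore
$$F(\eta_1,\ldots,\eta_s)=\sum_a(\ell_a)_{\eta_1}\otimes F_a(\eta_2,\ldots,\eta_s)$$
for uniquely determined families $F_a$. By uniqueness, each $F_a$ is natural and additive in each argument. Repeating this step gives $F\in L_{D_1}\otimes\cdots\otimes L_{D_s}$. Symmetry was noted above.
\end{proof}

\begin{lemma}\label{lemma_basis}
Let $\{\ell_a\}$ be a homogeneous basis of $L$. The monomials $\ell^{\nu}=\prod_a\ell_a^{\nu_a}$ whose exponents are all less than $p$ form a basis of $R(V)^G$.
\end{lemma}
\begin{proof}
For $|\nu|=s$, let $m_{\nu}\in L^{\otimes s}$ be the sum of all distinct tensors $\ell_{a_1}\otimes\cdots\otimes\ell_{a_s}$ in which each $\ell_a$ occurs $\nu_a$ times. These elements form a basis of the symmetric tensors. An additive invariant takes the value $\sum_i\ell_{\eta_i}$ at $\eta_1\oplus\cdots\oplus\eta_s$. Hence
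\begin{equation}\label{eq_monomial}
\partial^s(\ell^{\nu})=\nu!\,m_{\nu}\ \text{ if }|\nu|=s,\qquad \partial^s(\ell^{\nu})=0\ \text{ if }|\nu|<s,
\end{equation}
where $\nu!=\prod_a\nu_a!$. If all exponents are less than $p$, then $\nu!\neq0$ in $\FF$. Applying $\partial^s$ with the largest relevant $s$ to a linear relation shows that our monomials are linearly independent.

To prove that they span, take a homogeneous invariant $f$ of positive degree and of order $s$. By Lemma~\ref{lemma_top}, $\partial^sf=\sum_{\nu}c_{\nu}m_{\nu}$. We claim that

\smallskip
\noindent{\it if $p>0$ and $\nu_a\geq p$ for some $a$, then $c_{\nu}=0$.}
\smallskip

We may assume that $s\geq p$. Take $\eta_1=\cdots=\eta_p=\eta\in X(W)$ and arbitrary $\eta_{p+1},\ldots,\eta_s$. Let $H$ be the result of multiplying together the first $p$ factors of $\partial^sf(\eta_1,\ldots,\eta_s)$. We compute $H$ in two ways.

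For $\theta\in X(W)$, let $g(\theta)$ be the part of $f_{\theta\oplus\eta_{p+1}\oplus\cdots\oplus\eta_s}$ that has positive degree in each of the last $s-p$ factors. The part of a form that involves all $p$ copies of $W$ is the alternating sum of its restrictions to the subsets of these copies. The diagonal map of $W$ into $j$ of the copies pulls $\eta\oplus\cdots\oplus\eta$ back to $j\eta$. So~\eqref{eq_natural} gives
$$H=\sum_{j=0}^p(-1)^{p-j}\binom{p}{j}g(j\eta)=g(p\eta)-g(0)=0.$$

On the other hand, $m_{\nu}=\sum m_{\mu}\otimes m_{\nu-\mu}$, where the sum ranges over $\mu\leq\nu$ with $|\mu|=p$. The product of the factors of $m_{\mu}$ is $(p!/\mu!)\ell^{\mu}$. It vanishes unless $\mu=p\epsilon_a$ for a unit vector $\epsilon_a$. Since $H=0$ for all choices of the tensors, we obtain
$$\sum_a\ell_a^p\otimes\sum_{\nu:\,\nu_a\geq p}c_{\nu}m_{\nu-p\epsilon_a}=0\quad\text{in }L^{\otimes(s-p+1)}.$$
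The invariants $\ell_a^p$ are linearly independent, because $\FF$ is perfect and $R(V)$ is reduced. The claim follows.

By the claim, $f'=f-\sum_{\nu}(c_{\nu}/\nu!)\ell^{\nu}$ is defined, where the sum ranges over the $\nu$ with $c_{\nu}\neq0$. By~\eqref{eq_monomial}, $f'$ is zero or has order less than $s$. Induction on the order finishes the proof.
\end{proof}

For finite $\FF$, let $S$ be the endomorphism of $P(M)$ induced by $e_{ir}\mapsto e_{i,r+1}$. Then $[Su]=[u]^q$, so $h(Su)=h(u)+\kappa$. For a set $\U\subset P(M)$, let $\overline{\U}$ be the family $(S^nu\,|\,u\in\U,\ n\geq0)$ if $\FF$ is finite, and let $\overline{\U}=\U$ otherwise.

\begin{lemma}\label{lemma_generators}
\begin{enumerate}
\item[a)] Let $\B$ be a set of homogeneous elements of $L$. Assume that $\B$ is a basis of $L$ if $p=0$, and that it maps to a basis of $L/\{\ell^p\,|\,\ell\in L\}$ if $p>0$. Then $\B$ freely generates $R(V)^G$.

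\item[b)] Assume that $[u]$ is homogeneous for all $u\in\U$, that $\overline{\U}$ is a basis of $P(M)$, and that every $P^{[j]}$ is spanned by a part of $\overline{\U}$. Then the forms $[u]^{1/p^{h(u)}}$ with $u\in\U$ freely generate $R(V)^G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p=0$ both parts follow at once from Lemmas~\ref{lemma_injective}, \ref{lemma_infinite} and~\ref{lemma_basis}. Let $p>0$.

a) Induction on the degree shows that the elements $f^{p^j}$, where $f\in\B$ and $j\geq0$, form a basis of $L$. By the uniqueness of expansions in base $p$, the monomials in this basis with exponents less than $p$ are exactly all monomials in $\B$, each taken once. Now apply Lemma~\ref{lemma_basis}.

b) By part~a), it is enough to show that the forms
\begin{equation}\label{eq_strings}
[u]^{p^j},\qquad u\in\U,\quad j\geq-h(u),
\end{equation}
are a basis of $L$.

Their span is closed under $p$-th powers. If $f^{p^j}=[v]$ with $j\geq0$, then $v\in P^{[j]}$, so $v$ is a linear combination of elements of $\overline{\U}$ of height at least $j$. Extracting roots term by term shows that $f$ lies in the span of~\eqref{eq_strings}. By Lemmas~\ref{lemma_infinite} and~\ref{lemma_finite}, this span is $L$.

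When the tensor is multiplied by $c\in\FF^{\times}$, the form $[u]^{p^j}$ is multiplied by $c^{p^j}$. Hence a linear relation between the forms~\eqref{eq_strings} splits into relations in which $j$ is fixed, if $\FF$ is infinite, or fixed modulo $\kappa$, if $\FF$ is finite. After applying a suitable power of the Frobenius map, each of them becomes a linear relation between the $[v]$ with $v\in\overline{\U}$. By Lemma~\ref{lemma_injective}, such a relation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
By Lemmas~\ref{lemma_infinite} and~\ref{lemma_finite}, the set $\B$ in part~a) of Lemma~\ref{lemma_generators} can be chosen among the $p$-power roots of homogeneous polarizations. This proves part~a). Part~b) is a special case of part~b) of Lemma~\ref{lemma_generators}.
\end{proof}

\section{Explicit generators}\label{sec_explicit}

It remains to compute the spaces $P^{[j]}$. In the next two lemmas $p>0$. We take $W$ so large that Lemma~\ref{lemma_injective} applies to all the vectors $x_i^{(r)}$ that occur.

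\begin{lemma}\label{lemma_tensor}
Let $P$ be a subfunctor of a direct sum of tensor powers. If $u\in P^{[1]}$, then all components of $u$ of reduced weight are zero.
\end{lemma}
\begin{proof}
The condition on $P(x)u$ that defines $P^{[1]}$ is preserved by morphisms of functors. So we may assume that $P$ is a tensor power. Write $u$ as a linear combination of words in the letters $e_{ir}$.

The derivation $\partial/\partial x_{i1}$ annihilates $P(x)u$. It sends $x_i^{(0)}$ to $b_1$ and annihilates all the other vectors $x_{i'}^{(r)}$. Thus the derivative of $P(x)u$ has one term for every word of $u$ and every occurrence of $e_{i0}$ in that word. This term is obtained by writing $b_1$ at the chosen position. By Lemma~\ref{lemma_injective}, these tensors are linearly independent. Hence no word of $u$ contains $e_{i0}$.
\end{proof}

\begin{lemma}\label{lemma_sym}
Let $P=\Sym^d$ and $0\neq u=\sum_{\al}c_{\al}e^{\al}$. Then $p^{h(u)}=\min\{\pi(\al)\,|\,c_{\al}\neq0\}$.
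\end{lemma}
\begin{proof}
Denote the minimum by $p^h$, and assume that $\dim W>h$. We work in the polynomial ring $\FF[b_l,x_{il}]$. By Lemma~\ref{lemma_injective}, the elements $x_i^{(r)}$, which are linear in the $b_l$, are algebraically independent. Set
$$y_{irs}=\bigl(x_i^{(r)}\bigr)^{p^s}=\sum_lx_{il}^{q^rp^s}b_l^{p^s}.$$
Monomials in the $y_{irs}$ with exponents less than $p$ are distinct monomials in the $x_i^{(r)}$, so they are linearly independent.

Expanding each $\al_{ir}$ in base $p$, we write $P(x)u=\Phi(y)$, where $\Phi$ has degree less than $p$ in every variable. The least value of $q^rp^s$ for a variable that occurs in $\Phi$ is $p^h$. Hence $P(x)u$ is a polynomial in the $b_l$ and in $z_{il}=x_{il}^{p^h}$, which shows that $h(u)\geq h$.

Suppose that $h(u)>h$. Then every derivation $\partial/\partial z_{il}$ annihilates $P(x)u$, that is,
$$\sum_{(r,s):\;q^rp^s=p^h}b_l^{p^s}\,\frac{\partial\Phi}{\partial y_{irs}}(y)=0\quad\text{for all }i\text{ and }l.$$
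The numbers $s$ in this sum are distinct and at most $h$. So the columns of the matrix $(b_l^{p^s})_{l,s}$ are linearly independent, and all the partial derivatives in the sum vanish at $y$. By the linear independence of the monomials, they vanish identically. Since all exponents in $\Phi$ are less than $p$, no variable $y_{irs}$ with $q^rp^s=p^h$ occurs in $\Phi$. This contradicts the choice of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_explicit}]
Let $\U$ be a union of bases of the weight spaces with reduced weights. In part~b), let it consist of monomials. Over a finite field every weight is a shift of a unique reduced weight, and $S$ maps each weight space isomorphically onto the shifted one. So in all cases $\overline{\U}$ is a basis of $P(M)$. We apply part~b) of Lemma~\ref{lemma_generators}. For $p=0$ nothing more needs to be checked, so let $p>0$.

a) By Lemma~\ref{lemma_tensor}, all elements of $\U$ have height zero. If $\FF$ is infinite, then $P^{[1]}=0$. If $\FF$ is finite, then $P^{[1]}=S(P(M))$. Since $[Su]=[u]^q$, induction gives $P^{[j]}=S^n(P(M))$ with $n=\lceil j/\kappa\rceil$. In both cases every $P^{[j]}$ is spanned by a part of $\overline{\U}$.

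b) By Lemma~\ref{lemma_sym}, $P^{[j]}$ is spanned by the monomials $e^{\al}$ with $\pi(\al)\geq p^j$, and $p^{h(e^{\al})}=\pi(\al)$.
\end{proof}

\begin{example}
Let $\omega$ be a symmetric trilinear form and let $m=2$.
\begin{enumerate}
\item[$\bullet$] If $\FF$ is infinite and $p\neq3$, then there are four free generators, all of degree~$3$.

\item[$\bullet$] If $\FF$ is infinite and $p=3$, then the free generators are
$$\omega(x_1,x_1,x_1)^{1/3},\quad\omega(x_2,x_2,x_2)^{1/3},\quad\omega(x_1,x_1,x_2),\quad\omega(x_1,x_2,x_2).$$
Their degrees are $1,1,3,3$.

\item[$\bullet$] If $\FF=\FF_2$, then there are infinitely many free generators. One of them is the bilinear form $\omega(x_1,x_1,x_2^{(1)})^{1/2}$.
\end{enumerate}
\end{example}

\section{Maps between tensor powers}\label{sec_tensor}

\begin{proof}[Proof of Theorem~\ref{theo_tensor}]
Let $T:V^{\otimes a}\to V^{\otimes b}$ be $G$-linear, and let $W\subset V$ be finite-dimensional. Then $T(W^{\otimes a})\subset W'^{\otimes b}$ for some finite-dimensional $W'\supset W$. The proof of Theorem~\ref{theo_exist} provides $g\in G$ that fixes $W$ pointwise and satisfies $gW'\cap W'=W$. Therefore
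$$T(W^{\otimes a})\subset W'^{\otimes b}\cap(gW')^{\otimes b}=W^{\otimes b}.$$
By homogeneity, $T$ induces a map $W^{\otimes a}\to W^{\otimes b}$ for every finite $P$-space $(W,\eta)$, and these maps commute with embeddings.

Consider the $P$-space $(W\oplus Z,\eta\oplus0)$. Let $T'$ be its induced map followed by the projection onto $Z^{\otimes b}$. Fix $I\subset\{1,\ldots,a\}$. Evaluate $T'$ with linearly independent vectors $z_i\in Z$ at the positions $i\in I$ and with vectors $w_i\in W$ at the other positions. By compatibility with embeddings, the value is
\begin{equation}\label{eq_value}
\sum_{\si:\{1,\ldots,b\}\to I}f_{I,\si}(w)\;z_{\si(1)}\otimes\cdots\otimes z_{\si(b)},
\end{equation}
where the coefficients depend neither on $Z$ nor on the $z_i$. They are multilinear in the $w_i$ and compatible with embeddings of $W$. So they are multilinear $G$-invariants.

Now use that~\eqref{eq_value} is additive in $z_i$, replacing $z_i$ by $z_i+z'_i$ for a new independent vector $z'_i$. If $\si$ does not take the value $i$, we get $f_{I,\si}=2f_{I,\si}$. If $\si$ takes this value at least twice, then $f_{I,\si}$ is the coefficient of a tensor containing both $z_i$ and $z'_i$, and this tensor occurs on one side only. In both cases $f_{I,\si}=0$. So only bijections onto $I$ contribute, and we write $f_{\si}$ for their coefficients.

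After enlarging $Z$, arbitrary vectors $z_i$ can be written as $(z_i+z'_i)-z'_i$ with new independent vectors $z'_i$. By multilinearity, \eqref{eq_value} is therefore valid for all $z_i\in Z$.

Finally, take $Z=W$. The diagonal map $W\to W\oplus Z$ is an embedding, and its composition with the projection onto $Z$ is the identity. This gives the required expression for $T$. Conversely, if $T$ is given by such an expression, then its coefficients are those of~\eqref{eq_value}, because by Lemma~\ref{lemma_natural} a multilinear invariant vanishes whenever one of its arguments lies in $Z$. This proves uniqueness.
\end{proof}

\begin{example}
Let $\FF$ be infinite and let $\omega$ be a symmetric $d$-linear form. The generators in part~b) of Theorem~\ref{theo_explicit} are homogeneous in each vector. Such a generator is multilinear exactly when all non-zero $\al_{i0}$ are equal to one and the same power of $p$. Hence $\Hom_G(V^{\otimes a},V^{\otimes b})$ has a basis indexed by the following pairs: an injection $\{1,\ldots,b\}\to\{1,\ldots,a\}$, and a partition of the complement of its image into blocks whose sizes are integers of the form $d/p^j$ with $j\geq0$. In characteristic zero only blocks of size $d$ occur.
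\end{example}

\begin{thebibliography}{99}

\bibitem{Benson} D.J. Benson, {\it Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. {\bf 190}, Cambridge University Press, 1993.

\bibitem{DS} A. Danelon, A. Snowden, {\it The fundamental theorems of invariant theory for linearly oligomorphic groups}, arXiv:2607.08485.

\bibitem{FS} E.M. Friedlander, A. Suslin, {\it Cohomology of finite group schemes over a field}, Invent. Math. {\bf 127} (1997), 209--270.

\bibitem{HS} N. Harman, A. Snowden, {\it Ultrahomogeneous tensor spaces}, Adv. Math. {\bf 443} (2024).

\bibitem{HLS} H.-W. Henn, J. Lannes, L. Schwartz, {\it The categories of unstable modules and unstable algebras over the Steenrod algebra modulo nilpotent objects}, Amer. J. Math. {\bf 115} (1993), 1053--1106.

\bibitem{Kuhn} N.J. Kuhn, {\it Generic representations of the finite general linear groups and the Steenrod algebra:~I}, Amer. J. Math. {\bf 116} (1994), 327--360.

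\bibitem{Lopatin} A.A. Lopatin, {\it Free relations for matrix invariants in the modular case}, J. Pure Appl. Algebra {\bf 216} (2012), 427--437.

\bibitem{MM} J.W. Milnor, J.C. Moore, {\it On the structure of Hopf algebras}, Ann. of Math. {\bf 81} (1965), 211--264.

\bibitem{TZ} T. Tao, T. Ziegler, {\it The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. {\bf 16} (2012), 121--188.

\end{thebibliography}

\end{document}
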